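\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\In}{In}

\title{Rooted connectivity in bidirected graphs without cleanness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Bowler, Jo\'o, Reich and Tao showed that the rooted connectivity of a clean bidirected graph is described by a directed graph. We prove a structure theorem for all rooted bidirected graphs, in which a configuration of vectors takes the place of the directed graph, and we show that no directed graph can play this role in general.

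As applications, we obtain versions of Menger's theorem, Lov\'asz's flame theorem and Pym's theorem for every bidirected graph. In particular, if $k$ vertices are needed to meet all $X$--$Y$~paths, then there are $k$ such paths that use no vertex more than twice. Neither of these two numbers can be improved.
\end{abstract}
\maketitle

\section{Introduction}

In a \emph{bidirected graph}, each of the two ends of an edge carries a sign, $+$ or $-$, and a path that arrives at a vertex with one sign has to leave it with the other. Directed graphs are the special case in which the two ends of every edge have different signs.

The notion goes back to Kotzig~\cite{Kotzig} and to Edmonds and Johnson~\cite{EJ}. Much of the present interest in it comes from matching theory. If we split every vertex into a positive and a negative half and join the two halves, a bidirected graph becomes an undirected graph with a perfect matching, and its paths become alternating paths. Directed graphs become bipartite graphs. Hatzel, Rabinovich and Wiederrecht~\cite{HRW} used this to prove the bipartite case of Norin's Matching Grid Conjecture. A similar approach to the general case calls for a theory of connectivity in bidirected graphs.

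The first obstacle is that Menger's theorem fails. Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{BGGJR} constructed bidirected graphs in which any two $X$--$Y$~paths intersect, although arbitrarily many vertices are needed to meet them all. They also proved that Menger's theorem holds if no nontrivial path has both ends in~$X$. Abrishami, Bowler, Jo\'o, Reich and Tao~\cite{ABJRT} explained this by a structure theorem. If a rooted bidirected graph is \emph{clean}, meaning that no path from the root can be continued back to the root, then its rooted connectivity is that of a directed graph, its \emph{skeleton}. They deduced the theorems of Menger, Lov\'asz and Pym for clean graphs. Later, Ghorbani, Nickel and Reich~\cite{GNR} proved a Menger-type inequality for all bidirected graphs, in which an $X$--$X$~path together with a disjoint $Y$--$Y$~path may stand in for two $X$--$Y$~paths. Their packings need not contain any $X$--$Y$~path. To our knowledge, no general bound on the size of a separator in terms of packings of $X$--$Y$~paths alone was known.

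Our main result, Theorem~\ref{thm:structure}, is a structure theorem without the assumption of cleanness. It assigns a vector to every oriented edge of a rooted bidirected graph, and we call this assignment the \emph{linear skeleton}. Edges with linearly independent vectors can be reached from the root simultaneously, using no vertex more than twice. Edges whose vectors span a space of dimension $k$ can be cut off from the root by $k$ deletions. In clean graphs no vertex has to be used twice, so there the linear skeleton determines the rooted connectivity exactly. We deduce versions of the theorems of Menger, Lov\'asz and Pym for all bidirected graphs. The first of these reads as follows: \emph{if no set of fewer than $k$ vertices meets all $X$--$Y$~paths, then there are $k$ such paths of which no three have a common vertex.} A special case is a linear bound in the half-integral Erd\H{o}s--P\'osa theorem of Chekan et al.~\cite{Chekan} for odd paths in undirected graphs.

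We also show that these results cannot be strengthened in three natural ways. The number of paths in our version of Menger's theorem is optimal for every $k\ge2$. Its edge version holds for trails, but fails for paths even if edges may be used any bounded number of times. Finally, the vectors cannot be replaced by a directed graph, even if connectivities only have to be preserved up to an arbitrary function.

\subsection{Overview of the proof}
The connectivity of a directed graph can be read off from the inverse of a matrix with generic entries, an idea that goes back to Mason~\cite{Mason}. We use the inverse of the Tutte matrix of the graph with a perfect matching described above. Skew-symmetry cancels the contribution of walks that cannot be shortened to paths. From a nonzero minor of the inverse we extract paths by expanding it in two ways and comparing the terms of lowest degree. From a submatrix of small rank we extract a separator, using the algebraic approach to path-matchings of Cunningham and Geelen~\cite{CG}. Flames exist because the equations that define the linear skeleton are linear in the edge weights, and so have a sparse solution.

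\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:skeleton} contains the structure theorem. Sections~\ref{sec:menger}, \ref{sec:flames} and~\ref{sec:pym} treat the theorems of Menger, Lov\'asz and Pym. In Section~\ref{sec:edges} we turn to edge connectivity, and in Section~\ref{sec:nodigraph} we rule out directed models.

\section{Preliminaries and Notation}\label{sec:prelim}

All graphs are finite and loopless and may have parallel edges. Let $B$ be a bidirected graph. A \emph{signed vertex at $v\in V(B)$} is a pair $a=(v,\alpha)$ with $\alpha\in\{+,-\}$, and we set $\bar a:=(v,-\alpha)$. The set of all signed vertices is $\V=\V(B)$. We regard the two \emph{ends} of an edge as signed vertices. An \emph{oriented edge} $\vec e$ is an edge $e$ with one end chosen as its \emph{tail} and the other as its \emph{head}.

A \emph{trail} is either a single vertex, in which case it is \emph{trivial}, or a sequence of orientations of distinct edges in which an edge with head $a$ can only be followed by an edge with tail~$\bar a$. A \emph{path} is a trail that visits no vertex twice. For $X,Y\subseteq V(B)$, an \emph{$X$--$Y$~path} meets $X$ precisely in its first vertex and $Y$ precisely in its last vertex.

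If the first edge of a path has tail $\bar a$ and its last edge has head $\bar c$, we call it an \emph{$(a,c)$-path} and call $a$ and $c$ its \emph{ports}. So the ports are the signed vertices at which further edges could be attached. The trivial path $v$ is an $(a,\bar a)$-path for both signed vertices $a$ at~$v$. For $A,C\subseteq\V$, an \emph{$(A,C)$-path} is an $(a,c)$-path with $a\in A$ and $c\in C$. A family of paths, possibly with repetitions, is \emph{half-integral} if every vertex lies on at most two of its members.

Suppose that $B$ has a root $r$. An \emph{$r$--$\vec e$~almost path} is a trail consisting of a possibly trivial path $P$ that starts in~$r$, followed by~$\vec e$. Its \emph{internal vertices} are the vertices of $P$ other than~$r$. As in~\cite{ABJRT}, we call $B$ \emph{clean} if no such almost path ends in~$r$.

Let $G=G(B)$ be the undirected graph on $\V$ with edge set $E(B)\cup M$, where every edge of $B$ joins its two ends and $M$ is the perfect matching formed by the edges $a\bar a$. The $(a,c)$-paths of $B$ correspond to the paths $b_1\bar b_1b_2\bar b_2\dots b_n\bar b_n$ of $G$ with $b_1=a$ and $\bar b_n=c$.

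\begin{remark}\label{rem:matching}
Let $U\subseteq\V$ and let $N$ be a perfect matching of $G-U$. The path components of $M\mathbin{\triangle}N$ give vertex-disjoint paths of $B$ whose edges lie in $N\setminus M$ and whose pairs of ports partition~$U$.
\end{remark}

We write $W[A,C]$ for the submatrix of a matrix $W$ with rows $A$ and columns~$C$. We need two standard facts from linear algebra.

\begin{lemma}\label{lem:inverse}
Let $T$ be an invertible $\V\times\V$ matrix with inverse $W$, and let $A,C\subseteq\V$. Then
\[
\rk W[A,C]=\rk T[\V\setminus C,\V\setminus A]+|A|+|C|-|\V|.
\]
If $|A|=|C|$, then $\det W[A,C]\cdot\det T=\pm\det T[\V\setminus C,\V\setminus A]$.
\end{lemma}
\begin{proof}
If we extend vectors by zeros, then $\mu\mapsto T\mu$ is a bijection from the kernel of $T[\V\setminus C,\V\setminus A]$ to the kernel of $W[A,C]$. This gives the first identity. The second is Jacobi's formula for complementary minors.
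\end{proof}

\begin{lemma}\label{lem:tangent}
Let $H,H'$ be real matrices with $\rk(H+\eta H')\le\rk H$ for all $\eta\in\R$. If $\lambda^\top H=0$ and $H\mu=0$, then $\lambda^\top H'\mu=0$.
\end{lemma}
\begin{proof}
We may assume that $\lambda,\mu\ne0$. Let $n:=\rk H$. Choose bases in which $H$ is the $n\times n$ identity matrix padded with zeros and $\lambda,\mu$ are the $(n+1)$st unit vectors. The leading minor of order $n+1$ of $H+\eta H'$ equals $\eta\,\lambda^\top H'\mu+O(\eta^2)$, and it vanishes for all~$\eta$.
\end{proof}

\section{The linear skeleton}\label{sec:skeleton}

Let $B$ be a bidirected graph, for now without a root. For every edge $e$ of $G$, fix an order $a,b$ of its ends, and let $T_e$ be the $\V\times\V$ matrix with entry $1$ at $(a,b)$, entry $-1$ at $(b,a)$ and zeros elsewhere. For a \emph{weighting} $t\in\R^{E(B)}$ we consider the Tutte matrix
\[
T_t:=\sum_{e\in M}T_e+\sum_{e\in E(B)}t_eT_e .
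\]
We call $t$ \emph{small} if $\|t\|_1<1$. The first sum is a signed permutation matrix, so $T_t$ is invertible for small~$t$, and we set $W_t:=T_t^{-1}$. Both matrices are skew-symmetric.

A small weighting is \emph{generic} if its entries are algebraically independent over~$\mathbb Q$. The minors of $T_t$ and $W_t$ are rational functions of $t$ over~$\mathbb Q$. Hence every submatrix of $T_t$ or $W_t$ has its largest possible rank when $t$ is generic. We fix a generic weighting and write $T$ and $W$ for the two matrices.

\subsection{From minors to paths}

\begin{lemma}\label{lem:paths}
Let $A,C\subseteq\V$ be such that $W[A,C]$ is invertible. Then there are a bijection $\pi\colon A\to C$ and a half-integral family $(P_a)_{a\in A}$ in which $P_a$ is an $(a,\pi(a))$-path.
\end{lemma}
\begin{proof}
We treat the weights as indeterminates. For $U\subseteq\V$, the Pfaffian $\Pf T[U,U]$ is the sum of the monomials $\pm\prod_{e\in N\setminus M}t_e$ over all perfect matchings $N$ of $G[U]$. In particular, $p:=\Pf T$ has constant term~$\pm1$. By the standard identities for Pfaffians, $\det T=p^2$, and the $(a,c)$-entry of $pW$ is zero if $a=c$ and is $\pm\Pf T[\V\setminus\{a,c\},\V\setminus\{a,c\}]$ otherwise.

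Consider the polynomials $f:=\det\bigl(pW[A,C]\bigr)$ and $g:=\det T[\V\setminus C,\V\setminus A]$. By assumption $f\neq0$, and by Lemma~\ref{lem:inverse} we have $p^2f=\pm p^{|A|}g$. As $p$ has constant term $\pm1$, the homogeneous parts of lowest degree of $f$ and $g$ agree up to sign. So some monomial $\prod_et_e^{m_e}$ occurs in both $f$ and~$g$.

Let $b\in\V$. A term of the determinant $g$ contains at most one entry from row $b$, and none if $b\in C$. It contains at most one entry from column $b$, and none if $b\in A$. The weight of an edge with end $b$ appears in $T$ only in row $b$ and in column~$b$. Therefore
\begin{equation}\label{eq:degree}
|A\cap\{b\}|+|C\cap\{b\}|+\sum_{e\in E(B)\text{ has end }b}m_e\le2 .
\end{equation}

Since the monomial occurs in $f$, there are a bijection $\pi\colon A\to C$ without fixed points and perfect matchings $N_a$ of $G-\{a,\pi(a)\}$ such that each $e\in E(B)$ lies in exactly $m_e$ of the~$N_a$. By Remark~\ref{rem:matching}, there is an $(a,\pi(a))$-path $P_a$ with all edges in $N_a\setminus M$. If a vertex $v$ lies on $P_a$, then $b:=(v,+)$ is equal to $a$, equal to $\pi(a)$, or an end of an edge of~$P_a$. By~\eqref{eq:degree}, this happens for at most two $a\in A$.
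\end{proof}

\begin{lemma}\label{lem:disjoint}
If $B$ contains no $(A,A)$-path, then the paths in Lemma~\ref{lem:paths} can be chosen vertex-disjoint.
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:paths} to single entries gives $W[A,A]=0$. As $W[A,C]$ has no zero column, $A$ and $C$ are disjoint. For $U:=A\cup C$ we obtain $\det W[U,U]=\pm(\det W[A,C])^2\ne0$. By Lemma~\ref{lem:inverse}, the matrix $T[\V\setminus U,\V\setminus U]$ is invertible, so $G-U$ has a perfect matching. Remark~\ref{rem:matching} yields $|A|$ vertex-disjoint paths whose pairs of ports partition~$U$. None of them has both ports in $A$, so each has one port in $A$ and one in~$C$.
\end{proof}

\subsection{From ranks to separators}
The two claims in the next proof follow Cunningham and Geelen~\cite{CG}, and equation~\eqref{eq:formula} is a case of their rank formula in the form given by Frank and Szeg\H{o}~\cite{FS}. We include the argument for completeness.

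\begin{lemma}\label{lem:separator}
For all $A,C\subseteq\V$ there is a set of at most $\rk W[A,C]$ vertices of $B$ that meets every $(A,C)$-path.
\end{lemma}
\begin{proof}
Enlarge $A$ and $C$ for as long as this leaves $\rk W[A,C]$ unchanged. It suffices to treat the resulting sets. Let $I:=\V\setminus C$, $J:=\V\setminus A$, $S:=A\cap C$ and $Q:=I\cap J$.

By maximality and Lemma~\ref{lem:inverse}, deleting one row or one column from $T[I,J]$ never changes its rank. So every row and every column takes part in a linear dependency. Taking generic linear combinations, we find $\lambda,\mu\in\R^\V$ with supports exactly $I$ and $J$, respectively, such that $T\lambda$ vanishes on $J$ and $T\mu$ vanishes on~$I$.

\begin{claim}\label{cl:ratio}
Let $\mu'$ be supported within $J$ and such that $T\mu'$ vanishes on~$I$. Then $\lambda_a\mu'_b=\lambda_b\mu'_a$ for every edge $ab$ of~$G$.
\end{claim}
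\begin{proof}
For an edge $e\in E(B)$ this is Lemma~\ref{lem:tangent} with $H=T[I,J]$ and $H'=T_e[I,J]$, which applies since the weighting is generic. For every $a\in\V$ we have
\[
\sum_{b\in\V}T_{ab}(\lambda_a\mu'_b-\lambda_b\mu'_a)=\lambda_a(T\mu')_a-\mu'_a(T\lambda)_a=0 .
\]
We have just seen that the terms with $b\ne\bar a$ vanish. So the term with $b=\bar a$ vanishes too, which proves the claim for the edges of~$M$.
\end{proof}

If $ab$ is an edge of $G$ with $a\in I$ and $b\in J$, then $\lambda_a\mu_b\ne0$, and so $a,b\in Q$ by Claim~\ref{cl:ratio}. Hence every component of $G-S$ lies in one of the sets $I\setminus J$, $J\setminus I$ and~$Q$. Let $\mathcal K$ consist of the vertex sets of the components in~$Q$. All nonzero entries of $T[I,J]$ lie in the blocks $T[K,K]$ with $K\in\mathcal K$.

\begin{claim}\label{cl:odd}
For every $K\in\mathcal K$ we have $\rk T[K,K]=|K|-1$, and $|K|$ is odd.
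\end{claim}
\begin{proof}
The restriction of $\mu$ to $K$ is a nonzero vector in the kernel of $T[K,K]$. Claim~\ref{cl:ratio} applies to every vector in this kernel, extended by zeros. Since $G[K]$ is connected, every such vector is a multiple of the restriction of $\lambda$ to~$K$. So the rank is $|K|-1$, and skew-symmetric matrices have even rank.
\end{proof}

As $|A|+|C|=|\V|-|Q|+|S|$, Lemma~\ref{lem:inverse} and Claim~\ref{cl:odd} give
\begin{equation}\label{eq:formula}
\rk W[A,C]=|S|-|\mathcal K| .
\end{equation}
Each $K\in\mathcal K$ has odd size, so we can choose $s_K\in S$ with $\bar s_K\in K$. These signed vertices are distinct. Let $Z$ be the set of vertices of $B$ at which the remaining elements of $S$ lie. Then $|Z|\le\rk W[A,C]$.

Suppose that an $(A,C)$-path avoids $Z$, and write it as $b_1\bar b_1\dots b_n\bar b_n$ in~$G$. Every element of $S$ on it is of the form~$s_K$. We show by induction on $i$ that $\bar b_i\in I$, and that $\bar b_i\in K\in\mathcal K$ implies $s_K\in\{b_1,\dots,b_i\}$.

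If $b_i\in S$, then $b_i=s_K$ and $\bar b_i\in K$ for some $K$, as required. So assume that $b_i\notin S$. Then either $i=1$ and $b_1\in A\setminus C=I\setminus J$, or $b_i$ lies in the same component of $G-S$ as~$\bar b_{i-1}$. In both cases the component of $b_i$ lies in $I$, and if it is some $K\in\mathcal K$, then $s_K\in\{b_1,\dots,b_{i-1}\}$. Now $\bar b_i=s_K$ is impossible for every $K$, since then $b_i\in K$ and the path would visit $s_K$ twice. Thus $\bar b_i\notin S$, so $\bar b_i$ lies in the component of~$b_i$. This completes the induction.

It follows that $\bar b_n\in I$, which contradicts $\bar b_n\in C$.
\end{proof}

\subsection{Rooted connectivity}
Now let $B$ be rooted at~$r$. We form $B^\circ$ from $B$ by replacing $r$ with one new vertex $r_f$ for every edge $f$ at~$r$, and letting $f$ end in $(r_f,+)$ instead of at~$r$. Let $R$ be the set of all signed vertices $(r_f,-)$. If $\vec e$ has tail $b$ in $B^\circ$, then deleting the last edge turns the $r$--$\vec e$~almost paths of $B$ bijectively into the $(R,\{b\})$-paths of~$B^\circ$. Such a path consists of the vertex $r_f$, where $f$ is the first edge of the almost path, and the internal vertices of the almost path. Moreover, $B$ is clean if and only if $B^\circ$ contains no $(R,R)$-path.

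Let $W$ be the matrix of a generic weighting of~$B^\circ$. The \emph{linear skeleton} of $B$ assigns to each oriented edge $\vec e$ the vector
\[
\varphi(\vec e):=W[R,\{b\}]\in\R^R,\qquad\text{where $b$ is the tail of $\vec e$ in $B^\circ$}.
\]
For a set $\vec Y$ of oriented edges, let $\rho_B(\vec Y)$ be the dimension of the span of~$\varphi(\vec Y)$. This number does not depend on the generic weighting. A set $Z$ of vertices and of edges at $r$ \emph{separates $\vec Y$ from $r$} if every $r$--$\vec e$~almost path with $\vec e\in\vec Y$ has an internal vertex or its first edge in~$Z$. Let $\tau_B(\vec Y)$ be the minimum size of such a set.

\begin{theorem}\label{thm:structure}
Let $B$ be any bidirected graph rooted at $r$ and let $\vec Y$ be a set of oriented edges. Then the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} if $\rho_B(\vec Y)=|\vec Y|$, then there are $r$--$\vec e$~almost paths, one for each $\vec e\in\vec Y$, with distinct first edges and such that every vertex is internal to at most two of them;
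\item\label{it:b} $\tau_B(\vec Y)\le\rho_B(\vec Y)\le2\tau_B(\vec Y)$; and
\item\label{it:c} if $B$ is clean, then the almost paths in~\ref{it:a} can be chosen internally vertex-disjoint, and $\rho_B(\vec Y)=\tau_B(\vec Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be the set of tails in $B^\circ$ of the elements of~$\vec Y$. If $\rho_B(\vec Y)=|\vec Y|$, then these tails are distinct and $W[A,C]$ is invertible for some $A\subseteq R$. So~\ref{it:a} follows from Lemma~\ref{lem:paths}, and the first part of~\ref{it:c} from Lemma~\ref{lem:disjoint}.

Applying Lemma~\ref{lem:separator} to $R$ and $C$, and replacing each $r_f$ in the resulting set by~$f$, we get $\tau_B(\vec Y)\le\rho_B(\vec Y)$. For the upper bounds on $\rho_B(\vec Y)$, apply~\ref{it:a} to a subset of $\vec Y$ whose vectors form a basis of the span of $\varphi(\vec Y)$. Each element of a separating set accounts for at most two of the resulting almost paths, and for at most one if they are internally vertex-disjoint.
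\end{proof}

\section{Application: Menger's theorem}\label{sec:menger}

For every $k$ there is a bidirected graph without two disjoint $X$--$Y$~paths in which no $k$ vertices meet all $X$--$Y$~paths~\cite[Theorem~3.1]{BGGJR}. So a general version of Menger's theorem has to allow vertices to be used twice. We show that nothing else has to be given up.

\begin{theorem}\label{thm:menger}
Let $B$ be a bidirected graph, let $X,Y\subseteq V(B)$ and let $k\in\mathbb N$. If no set of fewer than $k$ vertices meets all $X$--$Y$~paths, then there is a half-integral family of $k$ $X$--$Y$~paths. The same holds for $(A,C)$-paths, where $A,C\subseteq\V(B)$.
\end{theorem}
\begin{proof}
We begin with $(A,C)$-paths. By Lemma~\ref{lem:separator}, the matrix $W[A,C]$ has an invertible $k\times k$ submatrix, and Lemma~\ref{lem:paths} provides the paths. For the first statement, take $A:=X\times\{+,-\}$ and $C:=Y\times\{+,-\}$. Then every $X$--$Y$~path is an $(A,C)$-path, and every $(A,C)$-path contains an $X$--$Y$~path.
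\end{proof}

A half-integral family has at most twice as many members as any separator has vertices, so one might hope for more than $k$ paths. This is not possible.

\begin{lemma}\label{lem:example}
Let $k\ge2$ and let $L$ be an odd positive integer. There are a bidirected graph $\Lambda(k,L)$ on $(L+1)k/2$ vertices and sets $A,C$ of signed vertices such that every $(A,C)$-path has at least $L$ vertices, and no set of fewer than $k$ vertices meets all $(A,C)$-paths.
\end{lemma}
\begin{proof}
The vertex set is the disjoint union of sets $U_0,\dots,U_L$ whose sizes are alternately $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. For $v\in U_i$ set $h(v,-):=i$ and $h(v,+):=i+1$. Whenever $b$ and $b'$ lie at distinct vertices and $h(b')=h(b)+1$, add an edge with ends $\bar b$ and~$b'$. Let $A:=\{b: h(b)=1\}$ and $C:=\{\bar b: h(b)=L\}$.

Let $b_1\bar b_1\dots b_n\bar b_n$ be an $(A,C)$-path. For $i<n$, either $h(b_{i+1})=h(b_i)+1$ or $h(\bar b_i)=h(\bar b_{i+1})+1$. In the second case
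\[
h(b_{i+1})\le h(\bar b_{i+1})+1=h(\bar b_i)\le h(b_i)+1 .
\]
Since $h(b_1)=1$ and $h(b_n)=L$, it follows that $n\ge L$.

Let $Z$ be a set of at most $k-1$ vertices. Any $m\ge1$ of the sets $U_{i-1}\cup U_i$ with $i\in[L]$ together contain at least $k+m-1$ vertices. By Hall's theorem, there are distinct vertices $v_i\in(U_{i-1}\cup U_i)\setminus Z$ for $i\in[L]$. Let $b_i$ be the signed vertex at $v_i$ with $h(b_i)=i$. Then $b_1\bar b_1\dots b_L\bar b_L$ is an $(A,C)$-path that avoids~$Z$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $k\ge2$ there are $B$, $X$ and $Y$ that satisfy the hypothesis of Theorem~\ref{thm:menger} but admit no half-integral family of $k+1$ $X$--$Y$~paths.
\end{theorem}
\begin{proof}
Take $\Lambda(k,L)$ with $L>k$. A half-integral family of $(A,C)$-paths has at most $(L+1)k/L<k+1$ members. Attach a new vertex of degree one to each element of $A$, and another to each element of~$C$. Let $X$ and $Y$ be these two sets of new vertices. The $X$--$Y$~paths are the $(A,C)$-paths extended by one edge at each end, and in a separator every new vertex can be replaced by its neighbour.
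\end{proof}

Chekan et al.~\cite{Chekan} proved, as part of a theorem on group-labelled graphs, that an undirected graph contains either a half-integral family of $k$ odd paths from $X$ to $Y$ or a set of at most $f(k)$ vertices that meets all such paths. Their proof gives no explicit function~$f$. The standard translation of odd paths into alternating paths shows that we can take $f(k)=k-1$.

\begin{corollary}\label{cor:odd}
Let $H$ be an undirected graph and let $X,Y\subseteq V(H)$. If no set of fewer than $k$ vertices meets all paths of odd length from $X$ to $Y$, then there is a half-integral family of $k$ such paths.
\end{corollary}
\begin{proof}
Replace every edge by two edges, one with sign $+$ at both ends and one with sign $-$ at both ends. Let $A:=X\times\{-\}$ and $C:=Y\times\{-\}$. An $(A,C)$-path uses the two kinds of edges alternately, and begins and ends with the first kind. So the $(A,C)$-paths correspond to the odd paths from $X$ to $Y$, and Theorem~\ref{thm:menger} applies.
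\end{proof}
\noindent
The complete graph $H=K_{k-1}$ with $X=Y=V(H)$ shows that $f(k)\ge k-2$ is necessary.

\section{Application: Flames}\label{sec:flames}

Lov\'asz~\cite{Lovasz} proved that every rooted directed graph has a spanning subgraph that preserves all local connectivities from the root and has only as many edges as the sum of these connectivities. For bidirected graphs one has to distinguish the two signs at each vertex.

Let $B$ be rooted at $r$ and let $U$ be the set of signed vertices that do not lie at~$r$. For $a\in U$, let $\In_B(a)$ be the set of oriented edges with head~$a$. Let $\kappa_B(r,a)$ be the maximum number of internally vertex-disjoint paths from $r$ whose last edge is in $\In_B(a)$, and call $a$ \emph{reachable} if $\kappa_B(r,a)\ge1$. The following is known.

\begin{theorem}[{\cite[Theorem~7.9]{ABJRT}}]\label{thm:cleanflame}
Every clean bidirected graph $B$ rooted at $r$ has a spanning subgraph $F$ with at most $\sum_{a\in U}\kappa_B(r,a)$ edges such that $\kappa_F(r,a)=\kappa_B(r,a)$ for all $a\in U$.
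\end{theorem}

We remove the assumption of cleanness by measuring connectivity in the linear skeleton. Set $\rho_B(r,a):=\rho_B(\In_B(a))$ if $a$ is reachable, and $\rho_B(r,a):=0$ otherwise.

\begin{theorem}\label{thm:flame}
Every bidirected graph $B$ rooted at $r$ has a spanning subgraph $F$ with at most $\sum_{a\in U}\rho_B(r,a)$ edges such that $\rho_F(r,a)=\rho_B(r,a)$ for all $a\in U$. Moreover, for every $U'\subseteq U$,
\[
\rho_F\Bigl(\bigcup_{a\in U'}\In_F(a)\Bigr)=\rho_B\Bigl(\bigcup_{a\in U'}\In_B(a)\Bigr).
\]
\end{theorem}

\subsection{The clean case}
Subgraphs of clean graphs are clean, so the next lemma shows that Theorem~\ref{thm:flame} contains Theorem~\ref{thm:cleanflame}.

\begin{lemma}
We have $\kappa_B(r,a)\le\rho_B(r,a)$ for all $a\in U$, with equality if $B$ is clean.
\end{lemma}
\begin{proof}
The inequality follows from Theorem~\ref{thm:structure}\ref{it:b}. Let $B$ be clean, let $a$ lie at $v$, and let $d:=\rho_B(r,a)$. If $d\le1$, then $\kappa_B(r,a)\ge d$ by definition. Otherwise Theorem~\ref{thm:structure}\ref{it:c} gives $d\ge2$ internally vertex-disjoint almost paths with distinct first edges and with last edges in $\In_B(a)$. At most one of them has $v$ as an internal vertex, and the others are paths. Cut the exceptional one, if it exists, at its first visit to~$v$. If it now arrived in $\bar a$, then following one of the other paths backwards would give an almost path that ends in~$r$. So it arrives in $a$, and $\kappa_B(r,a)\ge d$.
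\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:flame}]
We work in~$B^\circ$. For a small weighting $s$ and a signed vertex $b$, let $\varphi_s(b):=W_s[R,\{b\}]$. If $b$ is the tail of $\vec e$, we also write $\varphi_s(\vec e)$ for this vector. Consider the rows $R$ of the identity $W_sT_s=\mathrm{Id}$. The column $(r_f,-)$ shows that $\varphi_s(r_f,+)$ does not depend on~$s$. The column $a\in U$ reads
\begin{equation}\label{eq:local}
\varphi_s(\bar a)=\sum_{\vec e\in\In_B(a)}\varepsilon_{\vec e}\,s_e\,\varphi_s(\vec e),
\end{equation}
with signs $\varepsilon_{\vec e}\in\{1,-1\}$ that do not depend on~$s$.

Fix a generic weighting $t$ and write $\varphi:=\varphi_t$. Let $U_1$ be the set of reachable elements of~$U$. By Lemmas~\ref{lem:paths} and~\ref{lem:separator}, we have $a\in U_1$ if and only if $\varphi(\bar a)\ne0$. So if $a\in U\setminus U_1$, then $\varphi_s(\bar a)=0$ for every small~$s$. We now keep the vectors fixed and regard the weights $s\in\R^{E(B)}$ as the unknowns of the linear system
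\begin{equation}\label{eq:system}
\varphi(\bar a)=\sum_{\vec e\in\In_B(a)}\varepsilon_{\vec e}\,s_e\,\varphi(\vec e)\qquad\text{for all }a\in U_1 .
\end{equation}

\begin{claim}\label{cl:sparse}
The system~\eqref{eq:system} has a small solution with at most $\sum_{a\in U}\rho_B(r,a)$ nonzero entries.
\end{claim}
\begin{proof}
The right-hand side for $a$ lies in a space of dimension $\rho_B(r,a)$, so the rank of the system is at most the stated sum. By~\eqref{eq:local}, $t$ is a small solution. Let $s$ be a small solution with minimal support. If its support is larger than the rank, then it contains the support of a solution $\delta\ne0$ of the homogeneous system. The function $\eta\mapsto\|s+\eta\delta\|_1$ is affine as long as no entry changes sign. Replacing $\delta$ by $-\delta$ if necessary, we may assume that its slope is not positive. Then some entry decreases in absolute value as $\eta$ increases from~$0$. The first time that such an entry vanishes, we have a small solution with smaller support, a contradiction.
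\end{proof}

Let $s$ be as in Claim~\ref{cl:sparse}, and let $F$ be the spanning subgraph of $B$ formed by the edges $e$ with $s_e\ne0$.

\begin{claim}\label{cl:same}
We have $\varphi_s(b)=\varphi(b)$ for all $b\in\V(B^\circ)\setminus R$.
\end{claim}
\begin{proof}
Let $d$ be the maximum of $\|\varphi_s(b)-\varphi(b)\|$ over these~$b$. We have seen that the difference is zero unless $b=\bar a$ with $a\in U_1$. For such $b$, subtracting~\eqref{eq:system} from~\eqref{eq:local} shows that its norm is at most $\|s\|_1d$. As $\|s\|_1<1$, we get $d=0$.
\end{proof}

\begin{claim}\label{cl:span}
For every $a\in U$, the sets $\varphi(\In_F(a))$ and $\varphi(\In_B(a))$ have the same span.
\end{claim}
\begin{proof}
Let $C$ consist of $\bar a$ and the tails of the elements of $\In_F(a)$. By~\eqref{eq:local} and Claim~\ref{cl:same}, the sets $\varphi(C)$ and $\varphi(\In_F(a))$ have the same span. Let $\vec e\in\In_B(a)\setminus\In_F(a)$ have tail~$b$. Obtain a small weighting $s'$ from $s$ by giving $e$ a weight $\eta\ne0$ close to~$0$. By~\eqref{eq:local} for~$s'$, the vector $\varphi_{s'}(b)$ lies in the span of $\varphi_{s'}(C)$. Since $t$ is generic,
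\[
\rk W_{s'}[R,C\cup\{b\}]=\rk W_{s'}[R,C]\le\rk W_t[R,C].
\]
Letting $\eta$ tend to $0$, we obtain $\rk W_s[R,C\cup\{b\}]\le\rk W_t[R,C]$. By Claim~\ref{cl:same}, this says that $\varphi(b)$ lies in the span of~$\varphi(C)$.
\end{proof}

A small weighting of $F^\circ$ and its extension by zeros to $B^\circ$ define the same vectors on $\V(F^\circ)$, apart from zero coordinates for the deleted edges at~$r$. As generic weightings maximise ranks, every set $\vec Y$ of oriented edges of $F$ satisfies
\[
\rho_B(\vec Y)\ge\rho_F(\vec Y)\ge\dim\operatorname{span}\varphi_s(\vec Y)=\rho_B(\vec Y),
\]
where the last step is Claim~\ref{cl:same}. Together with Claim~\ref{cl:span}, this proves the displayed identity of the theorem. Finally, every $a\in U_1$ has $\varphi_s(\bar a)\ne0$, and so is reachable in $F$ by Lemma~\ref{lem:paths}. Hence $\rho_F(r,a)=\rho_B(r,a)$ for all $a\in U$.
\end{proof}

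The theorem has a consequence that does not mention the linear skeleton. For a vertex $v\ne r$, let $\tau_B(r,v)$ be the minimum size of a set that meets all $r$--$v$~paths and consists of edges at $r$ and vertices other than $r$ and~$v$.

\begin{corollary}
Every bidirected graph $B$ rooted at $r$ has a subgraph with at most $4\sum_{v\ne r}\tau_B(r,v)$ edges that contains, for every $v\ne r$, a set of $\tau_B(r,v)$ $r$--$v$~paths of which no three have a common internal vertex.
\end{corollary}
\begin{proof}
Let $\vec Y_v:=\In_B(v,+)\cup\In_B(v,-)$. Every almost path that ends in $v$ begins with an $r$--$v$~path, so $\tau_B(\vec Y_v)=\tau_B(r,v)$. By Theorem~\ref{thm:structure}\ref{it:b}, we have $\rho_B(\vec Y_v)\ge\tau_B(r,v)$, and $\rho_B(r,a)\le2\tau_B(r,v)$ for both signed vertices $a$ at~$v$. Take $F$ as in Theorem~\ref{thm:flame}, apply Theorem~\ref{thm:structure}\ref{it:a} in $F$, and cut each almost path at its first visit to~$v$.
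\end{proof}

\section{Application: Pym's theorem}\label{sec:pym}

Given two systems of disjoint $X$--$Y$~paths in a directed graph, Pym's theorem~\cite{Pym} provides a third that covers the first vertices of one and the last vertices of the other. This fails in bidirected graphs~\cite[Section~6]{ABJRT}. Again it is enough to allow vertices to be used twice.

\begin{theorem}\label{thm:pym}
Let $B$ be a bidirected graph, let $X,Y\subseteq V(B)$, and let $\mathcal P$ and $\mathcal Q$ be sets of vertex-disjoint $X$--$Y$~paths. Then there is a half-integral set $\mathcal R$ of $X$--$Y$~paths such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item their first vertices are distinct and include those of the paths in $\mathcal P$;
\item their last vertices are distinct and include those of the paths in $\mathcal Q$; and
\item some set of at most $|\mathcal R|$ vertices meets all $X$--$Y$~paths.
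\end{enumerate}
If no nontrivial path of $B$ has both ends in $X$, then $\mathcal R$ can be chosen vertex-disjoint.
\end{theorem}
\noindent
The last sentence recovers \cite[Corollary~7.12]{ABJRT} and, through (iii), Menger's theorem under the same hypothesis~\cite{BGGJR}.

\begin{proof}
A vertex of $X\cap Y$ forms an $X$--$Y$~path and lies on no other. So we may delete these vertices and afterwards add them to $\mathcal R$ and to the separator. We may also assume that all signs at vertices of $X\cup Y$ are $+$, since this does not change the paths without internal vertices in $X\cup Y$. Let $A:=X\times\{-\}$ and $C:=Y\times\{-\}$. Now the $X$--$Y$~paths are precisely the $(A,C)$-paths, and every $(A,A)$-path is a nontrivial path of the original graph with both ends in~$X$.

Let $A_0$ be the set of first ports of the paths in~$\mathcal P$. No set of fewer than $|A_0|$ vertices meets all $(A_0,C)$-paths, so the rows $A_0$ of $W[A,C]$ are independent by Lemma~\ref{lem:separator}. Extend them to a basis $A_1$ of the rows. In the same way, the last ports of the paths in $\mathcal Q$ extend to a basis $C_1$ of the columns. A row basis and a column basis always meet in an invertible submatrix. So Lemma~\ref{lem:paths}, or Lemma~\ref{lem:disjoint} under the additional hypothesis, applies to $W[A_1,C_1]$ and gives~$\mathcal R$. As $|\mathcal R|=\rk W[A,C]$, Lemma~\ref{lem:separator} gives~(iii).
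\end{proof}

\section{From vertices to edges}\label{sec:edges}

If $B$ contains no nontrivial $r$--$r$~trail, then the edge version of Menger's theorem holds both for trails and for paths~\cite[Corollary~4.4]{ABJRT}. Without this assumption, trails and paths behave very differently.

\begin{theorem}\label{thm:trails}
Let $r$ and $x$ be distinct vertices of a bidirected graph~$B$. If no set of fewer than $k$ edges meets all $r$--$x$~trails, then there is a family of $k$ $r$--$x$~trails that uses every edge at most twice.
\end{theorem}
\begin{proof}
We pass to the line graph, as in~\cite{BGGJR}. Its vertex set is $E(B)$, and the two signed vertices at an edge $e=uv$ are named $(e,u)$ and~$(e,v)$. We join $(e,v)$ to $(f,v)$ whenever $v\notin\{r,x\}$ and $e,f$ have different signs at~$v$. Let $A$ consist of all $(e,r)$ and let $C$ consist of all~$(e,x)$. The $(A,C)$-paths correspond to the $r$--$x$~trails of $B$ that visit $r$ and $x$ only once, and every $r$--$x$~trail contains one of these. Now apply Theorem~\ref{thm:menger}.
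\end{proof}

For paths there is no such theorem, however often we allow an edge to be used. The case $n=2$ of the following is \cite[Theorem~3.3]{BGGJR}.

\begin{theorem}\label{thm:edgefail}
For all $n,k\in\mathbb N$ there is a bidirected graph with vertices $r$ and $x$ in which any $n$ $r$--$x$~paths have a common edge, but no set of fewer than $k$ edges meets all $r$--$x$~paths.
\end{theorem}
\begin{proof}
Let $L\ge n$ be odd, and let $\Lambda:=\Lambda(2,L)$, $A$ and $C$ be as in Lemma~\ref{lem:example}. Every $(A,C)$-path misses at most one of the $L+1$ vertices of $\Lambda$, so any $n$ of them have a common vertex. On the other hand, every vertex is missed by some $(A,C)$-path.

We construct graphs $B_j$ that satisfy the theorem for $k=2^j$ and in which all signs at $r$ and $x$ are~$+$. Let $B_0$ be a single edge. To obtain $B_{j+1}$, replace each vertex $v$ of $\Lambda$ by a copy $B^v$ of $B_j$ with terminals $r^v$ and~$x^v$, where $(r^v,-)$ and $(x^v,-)$ take over the roles of $(v,+)$ and~$(v,-)$. Join a new vertex $r$ to all elements of $A$ and a new vertex $x$ to all elements of~$C$. Then replace every edge outside the copies by $2^{j+1}$ parallel edges.

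An $r$--$x$~path that enters $B^v$ through one terminal has to continue inside~$B^v$. It cannot repeat that terminal, so it leaves through the other one and never returns. Hence the $r$--$x$~paths of $B_{j+1}$ are precisely those obtained from $(A,C)$-paths of $\Lambda$ by replacing each vertex $v$ with a path in $B^v$ between its terminals and choosing connecting edges. Any $n$ of them pass through a common copy, and so have a common edge by induction. A set of fewer than $2^{j+1}$ edges contains no complete class of the new parallel edges, and it contains $2^j$ or more edges from at most one copy. Some $(A,C)$-path of $\Lambda$ misses the corresponding vertex, and it gives rise to an $r$--$x$~path that avoids the set.
\end{proof}

\section{The failure of directed skeletons}\label{sec:nodigraph}

The skeleton of~\cite{ABJRT} is a directed graph onto which $B$ is mapped by contraction. We show that in general no map to any directed graph preserves rooted connectivity, even approximately. If $H$ is a directed or bidirected graph rooted at $r$ and $Y\subseteq V(H)\setminus\{r\}$, let $\tau_H(Y)$ be the minimum number of vertices other than $r$ that meet all paths from $r$ to~$Y$.

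\begin{theorem}\label{thm:nodigraph}
For every function $f\colon\mathbb N\to\mathbb N$ there is a rooted bidirected graph $B$ with the following property. There are no rooted directed graph $D$ and map $g\colon V(B)\setminus\{r\}\to V(D)\setminus\{r\}$ such that
\[
\tau_D(g(Y))\le f(\tau_B(Y))\quad\text{and}\quad\tau_B(Y)\le f(\tau_D(g(Y)))\qquad\text{for all }Y\subseteq V(B)\setminus\{r\}.
\]
\end{theorem}
\noindent
The last part of the proof is related to the anti-isolation lemma in~\cite{PW}.

\begin{proof}
We may assume that $f$ is increasing. Let $\ell:=f(1)$ and $m:=2^\ell+1$, and let $N$ be sufficiently large. We call a set \emph{large} if its size is bounded below by a function of $N$ that depends only on $f$ and tends to infinity.

Besides $r$, the graph $B$ has vertices $u_{i,n}$ for $i\in[m]$ and $n\in[N]$, and vertices $s_p$, $w_{p,i}$ and $y_{p,i}$ for $p\in[N]^m$ and $i\in[m]$. For all $i$, $n$ and $p$ we join
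\begin{itemize}
\item $r$ to $(u_{i,n},-)$;
\item $(w_{p,i},-)$ to $(u_{i,p_i},+)$ and to $(y_{p,i},+)$; and
\item $(w_{p,i},+)$ to $(s_p,+)$ and to $(s_p,-)$.
\end{itemize}
A path that arrives in some $(u_{i,n},+)$ can only continue to~$r$. So the paths from $r$ to $y_{p,i}$ are precisely those of the form $r\,u_{j,p_j}w_{p,j}s_pw_{p,i}y_{p,i}$ with $j\ne i$. In particular, $\tau_B(\{y_{p,i}:i\in[m]\})=1$. Moreover, if the points of a set $\Pi\subseteq[N]^m$ differ only in coordinate~$i$, then
\begin{equation}\label{eq:lines}
\tau_B(\{y_{p,i}:p\in\Pi\})\le m-1\qquad\text{and}\qquad\tau_B(\{y_{p,j}:p\in\Pi\})=|\Pi|\quad\text{for }j\ne i .
\end{equation}

Suppose that $D$ and $g$ exist. For each $p$ there is a set $S_p\subseteq V(D)\setminus\{r\}$ of size at most $\ell$ that separates all $g(y_{p,i})$ from~$r$. Let $S_{p,i}$ be the set of those $z\in S_p$ from which there is a directed path to $g(y_{p,i})$ that meets $S_p$ only in~$z$. As $m>2^\ell$, for each $p$ there are $i\ne j$ with $S_{p,i}=S_{p,j}$. By averaging, one pair $(i,j)$ serves for all $p$ in a set $\Pi$ of at least $N/m^2$ points that differ only in coordinate~$i$. We now replace $\Pi$ by a large subset three times.

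First, by~\eqref{eq:lines} and Menger's theorem in $D$, we may assume that there are directed paths from $r$ to the vertices $g(y_{p,j})$, $p\in\Pi$, that pairwise meet only in~$r$. Let $z_p$ be the last vertex of the path to $g(y_{p,j})$ that lies in $S_p$, and let $P_p$ be its initial segment up to~$z_p$. Since $z_p\in S_{p,j}=S_{p,i}$, there is a directed path $Q_p$ from $z_p$ to $g(y_{p,i})$ that meets $S_p$ only in~$z_p$.

Second, each $S_p$ meets at most $\ell$ of the paths~$P_q$. A directed graph of maximum out-degree at most $\ell$ is $(2\ell+1)$-colourable, so we may assume that $S_p$ avoids $P_q$ whenever $p\ne q$.

Third, by~\eqref{eq:lines}, some set of at most $f(m-1)$ vertices other than $r$ meets all the walks $P_pQ_p$. Each of these vertices lies on at most one~$P_p$. So we may assume that all $Q_p$ have a common vertex.

\begin{claim}\label{cl:before}
If $p\ne q$ and $v$ lies on both $Q_p$ and $Q_q$, then $Q_p$ meets $S_q$ strictly before~$v$.
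\end{claim}
\begin{proof}
We have $v\ne z_q$, since otherwise $P_q$ followed by $vQ_p$ would be a walk from $r$ to $g(y_{p,i})$ that avoids~$S_p$. So $vQ_q$ avoids $S_q$, and so does~$P_p$. But the walk $P_pQ_pvQ_q$ from $r$ to $g(y_{q,i})$ has to meet~$S_q$.
\end{proof}

In particular, for distinct $p,q\in\Pi$ there is a first vertex $x(p,q)$ of $Q_p$ in~$S_q$. Order $\Pi$, and number the elements of each~$S_q$. Colour each pair $p<q$ with the number of $x(p,q)$ in $S_q$ and the number of $x(q,p)$ in~$S_p$. This uses at most $\ell^2$ colours, so by Ramsey's theorem there is a monochromatic triple $o<p<q$. Then $x(p,q)=x(o,q)$ lies on $Q_p$ and $Q_o$, so $x(p,o)$ strictly precedes $x(p,q)$ on $Q_p$ by Claim~\ref{cl:before}. Likewise $x(p,o)=x(q,o)$ lies on $Q_p$ and $Q_q$, so $x(p,q)$ strictly precedes $x(p,o)$ on~$Q_p$. This is a contradiction.
\end{proof}

\section{Open questions}

Our methods leave two natural questions open.

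The first is algorithmic. The constructions of~\cite{ABJRT} for clean graphs run in polynomial time, whereas our proof of Lemma~\ref{lem:paths} only shows that the paths exist. Can the family in Theorem~\ref{thm:menger} be found in polynomial time?

The second concerns the Matching Grid Conjecture, which we do not resolve. Theorem~\ref{thm:nodigraph} shows that a directed graph cannot imitate all of the rooted connectivity of a bidirected graph. It does not exclude the highly connected bipartite matching minors suggested in~\cite{ABJRT}. On the other hand, Theorem~\ref{thm:menger} provides large half-integral linkages wherever there is no small separator. Can these linkages be assembled into a half-integral grid in every graph of large perfect matching width?

\end{document}
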